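\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\HSpin}{\operatorname{HSpin}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\red}{\rightsquigarrow}

\begin{document}

\title{The primes at which the Yang--Mills stratification is perfect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact simple Lie group $G$ and every closed oriented surface of
genus at least two, we determine the primes $p$ for which the perfection
theorem of Atiyah and Bott holds over $\F_p$ for all $G$-bundles. They are the
good primes which do not divide the order of the centre of $G$. At every other
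prime, the Kirwan map to the equivariant cohomology of the space of flat
connections fails to be surjective in infinitely many degrees. In particular,
the groups $PU(n)$ are the only simple groups for which the theorem holds over
every field.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group and let $P$ be a principal $G$-bundle
over a closed Riemann surface. Atiyah and Bott \cite{AB} stratified the space
of connections on $P$ by Harder--Narasimhan type, and proved that this
stratification is equivariantly perfect over $\Q$. As a consequence, the
rational cohomology of the classifying space of the gauge group surjects onto
the equivariant cohomology of the semistable stratum. This restriction map is
called the \emph{Kirwan map}. For $G=U(n)$ they obtained the same results over
every field. Their argument modulo $p$ needs certain weights to be primitive
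\cite[\S 13]{AB}, and for most other groups the weights are not. This leaves
the problem of finding the primes at which the theorem holds.

The failure of the argument does not decide the problem. For $SU(2)$ over the
sphere, the Euler classes of all the unstable strata vanish modulo $2$, and
the stratification is nevertheless perfect for reasons of parity. Pomerleano
and Teleman \cite{PT} have shown that primitivity is often unnecessary: for a
compact Hamiltonian manifold at a regular level, the Kirwan map is surjective
once the orders of the stabilizers are inverted. Their theorem does not apply
here, since flat connections can have stabilizers of positive dimension. Liu
and Schaffhauser \cite{LS} proved perfection modulo $2$ for real and
quaternionic vector bundles over Klein surfaces. For Higgs bundles, the Kirwan
map can fail to be surjective already over $\Q$ when the centre is
disconnected \cite{DWWW,CNS}. As far as we know, the primes in the original
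setting of \cite{AB} have not been determined.

In this paper we determine them for all simple groups, of all isogeny types,
in every genus $g\geq 2$ (Theorem~\ref{main}). The stratification is perfect
over $\F_p$ for all $G$-bundles if and only if $p$ is good for $G$ and does
not divide the order of $Z(G)$. At the other primes, the cokernel of the
Kirwan map is infinite dimensional. The condition differs from the absence of
$p$-torsion in $H^*(G;\Z)$ in both directions. For $p$ dividing $n$, the
theorem of Atiyah and Bott fails for $SU(n)$ and holds for $PU(n)$.

The sufficiency of the condition (Theorem~\ref{positive}) needs only a small
change in the argument of \cite{AB}. The work lies in the necessity. For a
group such as $E_8$ at the prime $2$, we can compute neither the source nor
the target of the Kirwan map. We show instead that surjectivity passes to
centralizers of elementary abelian $p$-subgroups, and from genus $g+1$ to
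genus $g$ (Theorem~\ref{reduction}). The first reduction is modelled on
Quillen's localization \cite{Quillen} and on Lannes' functor $T$
\cite{Lannes}. Localization is used against rational Kirwan surjectivity in
\cite{CNS}. The second reduction uses integration along the fibre of the free
loop fibration of $BG$, as in the string topology of Chataur and Menichi
\cite{CM}.

After these reductions, two obstructions suffice. For $SU(n)$, the top Chern
class is a zero divisor over $\Q$ but not over $\F_p$
(Theorem~\ref{untwisted}). For certain quotients of products of copies of
$SU(p)$ and a torus, we construct an explicit cycle of flat bundles in genus
one which is non-zero in homology and which bounds among all bundles
(Theorem~\ref{twisted}). It is built from the almost commuting pairs studied
by Borel, Friedman and Morgan \cite{BFM}.

Our theorem concerns all $G$-bundles at once. If $G$ is simply connected,
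there is only one. Otherwise, at an excluded prime we show that perfection
fails for at least one bundle, and we do not determine for exactly which ones.

The paper is organized as follows.

Section 2: We define the Kirwan map for an arbitrary compact Lie group and
state the main theorem.

Section 3: We prove a lemma on central subgroups and deduce the positive half
of the theorem.

Section 4: We establish the reductions to retracts, to centralizers and to
smaller genus.

Section 5: We treat $SU(n)$ and its quotients by central subgroups of order
prime to $p$.

Section 6: We construct the cycles in genus one.

Section 7: We go through the simple groups and finish the proof.

\section{The Kirwan map and the main theorem}

We fix a prime $p$. Cohomology has coefficients in $\F_p$ unless others are
shown. We write $\mu_d$ for the group of $d$-th roots of unity.

Let $\Sigma_g$ be the closed oriented surface of genus $g\geq1$, with
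fundamental group
$\pi_g=\langle a_1,b_1,\dots,a_g,b_g\mid\prod[a_i,b_i]\rangle$. For a compact
Lie group $G$, not necessarily connected, put
\[
R_g(G)=\operatorname{Hom}(\pi_g,G),\quad
M_g(G)=EG\times_G R_g(G),\quad
B_g(G)=\map(\Sigma_g,BG).
\]
The tautological bundle over $M_g(G)\times\Sigma_g$ is classified by a map
$k_G:M_g(G)\to B_g(G)$. The \emph{Kirwan map} is
\[
\kappa_G=k_G^*:H^*(B_g(G))\longrightarrow H^*(M_g(G))=H^*_G(R_g(G)).
\]
It is natural in $G$. Its image contains the image of $H^*(BG)$, because
$k_G$ followed by evaluation at the base point is the projection to $BG$.

Suppose that $G$ is connected, and choose a complex structure on $\Sigma_g$.
Let $\A$ be the space of connections on a $G$-bundle $P$, and let $\G$ be the
gauge group. The Yang--Mills strata $\A_\nu$ of \cite[\S 10]{AB} can be
numbered so that the unions $\A_{\leq\nu}$ are open. The first one is the
semistable stratum $\A^{ss}$, and their complex codimensions $d_\nu$ tend to
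infinity. The stratification is \emph{perfect} over $\F_p$ if all the Gysin
maps
\[
H^{*-2d_\nu}_\G(\A_\nu)\longrightarrow H^*_\G(\A_{\leq\nu})
\]
are injective. In that case $H^*(B\G)\to H^*_\G(\A^{ss})$ is surjective.

The space $B\G$ is the component of $B_g(G)$ given by $P$ \cite[\S 2]{AB}. If
$G$ is semisimple, the Yang--Mills flow retracts $\A^{ss}$ equivariantly onto
the space of flat connections (\cite{Das,Rade}, see also \cite{Trautwein}). So
in this case $\kappa_G$ is the product over all $P$ of the maps
$H^*(B\G)\to H^*_\G(\A^{ss})$.

Recall that $p$ is \emph{good} for $G$ if it divides no non-zero coefficient
of a root written in terms of simple roots. By a \emph{simple} group we mean a
compact connected Lie group with simple Lie algebra.

\begin{thm}\label{main}
Let $G$ be a simple group and let $g\geq2$. The following are equivalent.
\begin{enumerate}
\item The Yang--Mills stratification is perfect over $\F_p$ for every
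$G$-bundle over $\Sigma_g$.
\item The Kirwan map $\kappa_G$ is surjective.
\item The Kirwan map $\kappa_G$ is surjective in all sufficiently large
degrees.
\item The prime $p$ is good for $G$ and does not divide the order of $Z(G)$.
\end{enumerate}
\end{thm}

The primes excluded by (4) are the following.
\[
\begin{array}{c|c|c|c}
SU(n)/\mu_d & B_n,\,C_n\ (n\geq2),\ D_n\ (n\geq4) & G_2,\,F_4,\,E_6,\,E_7
 & E_8\\ \hline
p\mid n/d & 2 & 2,\,3 & 2,\,3,\,5
\end{array}
\]

\begin{cor}
Let $G$ be simple and let $g\geq2$. The Yang--Mills stratification is perfect
over every field, for every $G$-bundle, if and only if $G\cong PU(n)$ for some
$n$.
\end{cor}

We have seen that (1) implies (2), and (2) implies (3). Section~\ref{s:pos}
shows that (4) implies (1). The remaining sections show that (3) implies (4).

We shall use the following \emph{continuity property}, with any coefficients.
Let a compact Lie group $K$ act analytically on a compact real analytic
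manifold, and let $Z$ be a closed invariant analytic subset. Then $H^*_K(Z)$
is the colimit of the groups $H^*_K(O)$, where $O$ runs over the invariant
open neighbourhoods of $Z$. Indeed $Z$ is locally contractible, so tautness
\cite[Chapter 6]{Spanier} applies to the compact approximations of the Borel
construction.

\section{Central subgroups and Euler classes}\label{s:pos}

\begin{thm}\label{positive}
Let $G$ be a compact connected Lie group. Suppose that $p$ is good for $G$ and
does not divide the order of $\pi_0Z(G)$. Then the Yang--Mills stratification
of every $G$-bundle over $\Sigma_g$ is perfect over $\F_p$.
\end{thm}

The proof replaces the central torus of \cite[\S 13]{AB} by a central
elementary abelian subgroup. For $I=0$, the next lemma is the argument of
Broto and Henn \cite{BH} for Duflot's theorem \cite{Duflot}. The other case
will be applied to cokernels of Kirwan maps.

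\begin{lem}\label{regular}
Let $E$ be an elementary abelian $p$-group. Let $m:BE\times Y\to Y$ be a map
whose restriction to $\{*\}\times Y$ is homotopic to the identity. Let
$e\in H^*(Y)$ be homogeneous, and suppose that $m^*e$ restricts on every
$BE\times\{y\}$ to the same non-zero-divisor $\bar e$ of $H^*(BE)$. Let $I$ be
either $0$, or a graded subalgebra of $H^*(Y)$ with $e\in I$ and
$m^*I\subset H^*(BE)\otimes I$. Then multiplication by $e$ is injective on
$H^*(Y)/I$.
\end{lem}

\begin{proof}
Put $N=H^*(Y)/I$. The map $m^*$ induces $\psi:N\to H^*(BE)\otimes N$, and
$\psi(ev)=m^*(e)\psi(v)$. Restriction to the base point of $BE$ shows that
$\psi$ is injective. We grade the tensor products by the degree of the second
factor. The component of degree zero of $m^*e$ is $\bar e\otimes1$. Let
$v\neq0$, and let $w$ be the lowest non-zero component of $\psi(v)$. The
component of $\psi(ev)$ in the same degree is $(\bar e\otimes1)w$, which is
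non-zero. So $ev\neq0$.
\end{proof}

If $W$ is a complex representation of $E$ with $W^E=0$, then its Euler class
is not a zero divisor in $H^*(BE)$. Indeed it is a non-zero element of the
polynomial algebra generated by the first Chern classes of characters, and
$H^*(BE)$ is free over that algebra.

\begin{proof}[Proof of Theorem~\ref{positive}]
The Gysin map of $\A_\nu$ followed by restriction to $\A_\nu$ is
multiplication by the Euler class $e$ of the normal bundle. So it suffices to
show that $e$ is not a zero divisor.

By \cite[\S 10]{AB}, the stratum determines a Levi subgroup $L\subset G$, a
parabolic subalgebra $\mathfrak p\supset\mathfrak l_{\mathbb C}$ and a
reduction $P_L$ of $P$, with
\[
H^*_\G(\A_\nu)\cong H^*_{\G(P_L)}(\A^{ss}(P_L)).
\]
Over $\A^{ss}(P_L)$ the normal bundle has fibres
$H^1(\Sigma_g,P_L\times_L\mathfrak g_{\mathbb C}/\mathfrak p)$. Let
$E=\{z\in Z(L):z^p=1\}$. The group $E$ is central in $\G(P_L)$ and acts
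trivially on connections, so multiplication defines a map $m$ as in
Lemma~\ref{regular} on the Borel construction. It acts on the normal fibres
through roots of $G$ which are not roots of $L$. By the lemma with $I=0$, it
remains to see that no such root is trivial on $E$.

Let $X$ be the character lattice of a maximal torus of $L$, and let
$Q_L\subset Q\subset X$ be the root lattices of $L$ and $G$. A root $\alpha$
is trivial on $E$ exactly when $\alpha\in pX+Q_L$. The group $X/Q$ is the
character group of $Z(G)$, so it has no $p$-torsion, and $pX\cap Q=pQ$. Such a
root therefore lies in $pQ+Q_L$. Choose simple roots for $G$ which contain
simple roots for $L$. The coefficients of $\alpha$ at the other simple roots
are divisible by $p$. They vanish since $p$ is good, and so $\alpha$ is a root
of $L$.
\end{proof}

\section{Retracts, centralizers and handles}

We say that a compact Lie group $G$ has \emph{property} $(S_g)$ if $\kappa_G$
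is surjective in genus $g$. A group $H$ is a \emph{retract} of $G$ if there
are continuous homomorphisms $H\to G\to H$ whose composite is the identity.

\begin{thm}\label{reduction}
Let $G$ be a compact Lie group and let $g\geq1$.
\begin{enumerate}
\item If $G$ has $(S_g)$, then so does every retract of $G$.
\item Suppose that $\kappa_G$ is surjective in genus $g$ in all sufficiently
large degrees. Then $C_G(E)$ has $(S_g)$ for every non-trivial elementary
abelian $p$-subgroup $E$ of $G$.
\item Suppose that $G$ is connected or that $p=2$. If $G$ has $(S_{g+1})$,
then it has $(S_g)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $H$ is a retract of $G$, then $\kappa_H$ is a retract of $\kappa_G$.

(2) By taking the centralizers of the generators of $E$ one after the other,
we may assume that $E=\langle s\rangle$ has order $p$. Put $C=C_G(s)$ and let
$I$ be the image of $\kappa_C$.

Embed $G$ in a unitary group $U$, and let $K=C_U(s)$, a product of unitary
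groups. Put $X=U\times_GR_g(G)$, so that $H^*_U(X)=H^*(M_g(G))$. The compact
orbit $K/C$ is open in the fixed set $(U/G)^s$, because both have tangent
space $(\mathfrak u/\mathfrak g)^s$ at the base point. Moreover
$R_g(G)^s=R_g(C)$. Hence
\[
Z=K\times_CR_g(C)
\]
is open and closed in $X^s$. We have $H^*_K(Z)=H^*(M_g(C))$, and the
restriction $H^*_U(X)\to H^*_K(Z)$ is the map induced by $C\subset G$.

Embed the compact manifold $U\times_GG^{2g}$ equivariantly in a complex
representation of $K$. Let $W$ be the sum of the eigenspaces of $s$ for the
eigenvalues different from $1$. Projection gives a $K$-map $f:X\to W$ with
$f^{-1}(0)=X^s$. Let $\theta\in H^*_K(W,W-0)$ be the Thom class.

Let $y\in H^*_K(Z)$. Extend $y$ by zero to $X^s$, and then by continuity to a
class $\tilde y$ on an invariant open neighbourhood $O$ of $X^s$ in $X$. The
product
\[
\tilde y\cdot f^*\theta\in H^*_K(O,O-X^s)=H^*_K(X,X-X^s)
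\]
defines a class in $H^*_K(X)$ whose restriction to $Z$ is $e(W)y$. Since $U/K$
is a flag manifold, the Leray--Hirsch theorem shows that $H^*_K(X)$ is
generated by the images of $H^*(BK)$ and $H^*_U(X)$. Thus on $Z$ we have
\[
e(W)y=\sum_i\alpha_i\beta_i,\qquad
\alpha_i\in H^*(BK),\quad\beta_i\in H^*_U(X).
\]
Let $r\geq1$ be the number of eigenvalues of $s\in U$ different from $1$,
counted with multiplicity, and let $c_r\in H^{2r}(BU)$ be the Chern class. For
large $j$, all the classes $c_r^j\beta_i$ lie in the image of $\kappa_G$. Put
$e=c_r^je(W)$, viewed in $H^*(M_g(C))$. The subalgebra $I$ contains the image
of $H^*(BK)$ and the restriction of the image of $\kappa_G$. So $e\in I$ and
$ey\in I$.

Multiplication $E\times C\to C$ is a homomorphism. It induces compatible maps
$BE\times M_g(C)\to M_g(C)$ and $BE\times B_g(C)\to B_g(C)$. The restriction
of $e$ to $BE$ is the Euler class of a representation without non-zero fixed
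vectors. So Lemma~\ref{regular} applies to $I$, and $y\in I$.

(3) Let $d=\dim G$, and let $G$ act on itself by conjugation. By the
hypothesis on $G$ and $p$, the identity element has a Thom class
$\theta\in H^d_G(G,G-\{1\})$. We write the points of $R_{g+1}(G)$ as
$(\rho,a,b)\in G^{2g}\times G\times G$.

Let $y\in H^*_G(R_g(G))$. Extend it to a class $\tilde y$ on an invariant open
neighbourhood $O$ of $R_g(G)$ in $G^{2g}$. If $(\rho,a,b)\in R_{g+1}(G)$ and
$a=1$ or $b=1$, then $\rho\in R_g(G)$. So the open subset $\{\rho\in O\}$ of
$R_{g+1}(G)$ contains both $\{a=1\}$ and $\{b=1\}$. By excision, as in (2),
the product $\rho^*\tilde y\cdot b^*\theta$ defines a class
$y'\in H^*_G(R_{g+1}(G))$ supported on $\{b=1\}$. Its restriction to
$\{a=1\}=R_g(G)\times G$ is $y\times\theta$.

The inclusion of $\{a=1\}$ is induced by the map
$\Sigma_{g+1}\to\Sigma_g\vee S^1$ which kills $a_{g+1}$. Since $y'$ lies in
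the image of the Kirwan map, $y\times\theta$ is pulled back along the upper
arrow of the square
\[
\begin{array}{ccc}
EG\times_G(R_g(G)\times G)&\longrightarrow&\map(\Sigma_g\vee S^1,BG)\\
\downarrow&&\downarrow\\
M_g(G)&\longrightarrow&B_g(G).
\end{array}
\]
This is a homotopy pullback: both vertical maps are pulled back from the free
loop fibration of $BG$, which is equivalent to the bundle
$EG\times_GG\to BG$. Integration along the fibre $G$ commutes with pullback,
and sends $y\times\theta$ to $\pm y$. Hence $y$ comes from $B_g(G)$.
\end{proof}

\section{Case $SU(n)/\mu_d$ with $d$ prime to $p$}

\begin{thm}\label{untwisted}
Let $G=SU(n)/\mu_d$, where $p$ divides $n$ and does not divide $d$. Then $G$
does not have $(S_g)$ for any $g\geq2$.
\end{thm}

In this section $K=SU(n)$ and $R=R_g(K)$. The group $\Gamma=\mu_d^{2g}$ acts
on $K^{2g}$ by multiplication, preserving $R$ and commuting with $K$.

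\begin{lem}\label{rational}
If $g\geq2$, the Chern class $c_n$ annihilates a non-zero element of
$H^*_K(R;\Q)^\Gamma$.
\end{lem}

\begin{proof}
Let $\Phi:K^{2g}\to K$ be the product of commutators, so that
$R=\Phi^{-1}(1)$. Near a tuple which acts irreducibly on $\mathbb C^n$, the
group $PU(n)$ acts freely and $\Phi$ is a submersion \cite{Goldman}. Since
$g\geq2$, there is an irreducible $\rho\in R$: take all $b_i=1$ and an
irreducible pair $a_1,a_2$. Near the orbit of $\rho$, the quotient $R/K$ is a
manifold of dimension $h=(2g-2)\dim K$.

Choose a smooth invariant map $f$ from a neighbourhood of this orbit in
$K^{2g}$ to $\mathbb R^h$ which induces coordinates on $R/K$ centred at
$\rho$. Let $B$ be a small invariant open ball around $1\in K$, and let $S$ be
the part of $f^{-1}(0)\cap\Phi^{-1}(B)$ near the orbit. Then $S$ is a closed
invariant submanifold of $\Phi^{-1}(B)$ with trivial normal bundle. The map
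$\Phi:S\to B$ is a proper submersion whose fibre over $1$ is the orbit
$K\rho\cong PU(n)$. Let $\delta\in H^h_K(\Phi^{-1}(B);\Q)$ be the class dual
to $S$, and put $\delta'=\sum_{\gamma\in\Gamma}\gamma^*\delta$.

The restriction of $\delta$ to $R$ is the Gysin image of
$1\in H^*_K(K\rho;\Q)=\Q$, so it is annihilated by $c_n$. Hence
$c_n\delta'|_R=0$, and it remains to show that $\delta'|_R\neq0$. Suppose the
contrary. By continuity we may shrink $B$ so that $\delta'=0$.

Let $T$ be the diagonal torus. Choose $t\in T\cap B$ such that no proper
non-empty subfamily of its eigenvalues has product $1$. Every tuple in
$\Phi^{-1}(t)$ is irreducible, because a product of commutators has
determinant $1$ on every invariant subspace. So $V=\Phi^{-1}(t)/T$ is a closed
oriented manifold, and $H^*(V;\Q)=H^*_T(\Phi^{-1}(t);\Q)$. On $V$ the class
$\delta$ is dual to $S_t/T$, where $S_t=S\cap\Phi^{-1}(t)$. By the equivariant
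Ehresmann theorem along a path from $1$ to $t$ in $T\cap B$, the $T$-manifold
$S_t$ is isomorphic to $PU(n)$.

Let $\varepsilon\in H^*(BT;\Q)$ be the product of the positive roots. It gives
the Euler class of the flag manifold $K/T$, so
\[
\int_V\delta\,\varepsilon=\pm\int_{K/T}\varepsilon=\pm n!.
\]
The group $\Gamma$ acts on $V$ preserving the orientation and $\varepsilon$.
Thus $\int_V\delta'\varepsilon=\pm|\Gamma|\,n!\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{untwisted}]
First we recall that $H^*(B_g(K);\Z)$ is torsion free. The Serre spectral
sequences of the fibrations
\[
\Omega K\to\map_*(\Sigma_g,BK)\to K^{2g},\qquad
\map_*(\Sigma_g,BK)\to B_g(K)\to BK
\]
collapse over $\Q$, since $BK$ is rationally a product of Eilenberg--Mac Lane
spaces (compare \cite[\S 2]{AB}). The spaces $\Omega K$, $K$ and $BK$ have
torsion free cohomology. So the first spectral sequence, and then the second,
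collapse over $\Z$ with torsion free terms.

The quotient $R/\Gamma$ is open and closed in $R_g(G)$. Since $d$ is prime to
$p$, we have $H^*_G(R/\Gamma)=H^*_K(R)^\Gamma$. Suppose that $G$ has $(S_g)$.
By naturality, every element of $H^*_K(R)^\Gamma$ lies in the image of
$\kappa_K$, and so it is the reduction of an integral class. By averaging, it
is the reduction of an element of
\[
N=H^*_K(R;\Z_{(p)})^\Gamma.
\]
The Bockstein exact sequence remains exact on $\Gamma$-invariants. Therefore
$N$ is torsion free and $N/pN=H^*_K(R)^\Gamma$.

By Lemma~\ref{regular}, applied to the central subgroup $\mu_p$ of $K$,
multiplication by $c_n$ is injective on $H^*_K(R)$, and hence on $N/pN$. In
each degree $N$ is a finitely generated free $\Z_{(p)}$-module. So
multiplication by $c_n$ is injective on $N$, and hence on
$N\otimes\Q=H^*_K(R;\Q)^\Gamma$. This contradicts Lemma~\ref{rational}.
\end{proof}

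\section{Twisted bundles in genus one}

\begin{thm}\label{twisted}
The following groups do not have $(S_g)$ for any $g\geq1$.
\begin{enumerate}
\item Any compact connected Lie group $L$ with disconnected centre whose
commutator subgroup is $SU(p)^k/\langle c\rangle$, where $c=(c_1,\dots,c_k)$
is central and $c_i\neq1$ for all $i$.
\item The group $O(4)$, if $p=2$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{reduction}(3) we may assume that $g=1$.

(1) Let $q:SU(p)^k\to L$ be the homomorphism with kernel $\langle c\rangle$.
Let $A=\mu_p^k$ be the centre of $SU(p)^k$. Let $S=Z(L)^0$, with Lie algebra
$\mathfrak s$ of dimension $r\geq0$. Then $L=q(SU(p)^k)S$ and $Z(L)=q(A)S$.
The subgroup
\[
D=q^{-1}(S)\subset A
\]
contains $c$, and it is proper because $Z(L)$ is disconnected. Choose a
non-zero homomorphism $\lambda:A\to\F_p$ which vanishes on $D$. After
renumbering the factors, we have $\lambda(z)\neq0$ for $z=(1,\dots,1,c_k)$.

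We shall construct a class $v\in H^{r+1}(M_1(L))$ and a map $\gamma$ from a
torus of dimension $r+1$ to $M_1(L)$, such that $\gamma^*v\neq0$ while
$k_L\gamma$ factors up to homotopy through a torus of dimension $r$. Then $v$
is not in the image of $\kappa_L$.

\smallskip
\noindent\emph{The twisted pairs.}
Choose clock and shift matrices $x_i,y_i\in SU(p)$ with
$x_iy_ix_i^{-1}y_i^{-1}=c_i$. Their $p$-th powers are $1$ if $p$ is odd and
$-1$ if $p=2$. Up to conjugation and central factors, this is the only pair
with commutator $c_i$. Its image in $PU(p)$ generates a subgroup $(\Z/p)^2$
which is its own centralizer. Put $x=(x_i)$ and $y=(y_i)$. For
$a=(c_i^{n_i})\in A$ with $0\leq n_i<p$, put $x^a=(x_i^{n_i})$ and
$y^a=(y_i^{n_i})$. Then
\[
x^ay(x^a)^{-1}=ay,\qquad y^bx(y^b)^{-1}=b^{-1}x\qquad(a,b\in A).
\]
Let $P=\prod_i\langle x_i,y_i\rangle$, which is the union of the cosets
$x^ay^bA$, and let $N=q(P)S$.

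Write a commuting pair in $L$ as $(q(x')s,q(y')s')$ with $s,s'$ central. The
commutator $[x',y']\in\langle c\rangle$ is independent of the choices and
locally constant. Let $X\subset R_1(L)$ be the open and closed subset on which
it equals $c$. The image of $X$ in $R_1(L/Z(L))$ is a single orbit $L/N$.
Hence $X=L\times_NX_0$, where
\[
X_0=\{(q(x)s,q(y)s'):s,s'\in Z(L)\}.
\]
So $EN\times_NX_0$ is equivalent to a union of components of $M_1(L)$. We use
$(s,s')$ as coordinates on $X_0$. The group $N$ acts on $X_0$ by translations:
$Z(L)$ acts trivially, and
\begin{equation}\label{translation}
q(x^ay^b)\cdot(s,s')=(q(b)^{-1}s,\,q(a)s').
\end{equation}

\smallskip
\noindent\emph{The class $v$.}
Let $Y=S\times\{1\}\subset X_0$. By \eqref{translation}, its translates under
$N$ are finite in number, and any two are equal or disjoint. The stabilizer of
$Y$ is $N_Y=q(P_Y)S$, where $P_Y$ is generated by $A$, by $x$, and by the
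$y^b$ with $b\in D$.

We have $[x,y^b]=b$, and the $y^b$ commute with one another. If $p$ is odd,
then $x^p=(y^b)^p=1$. If $p=2$, then $x^2=c$ and $(y^b)^2=b$. All these
elements lie in $D\subset\ker\lambda$. Therefore $P_Y/\ker\lambda$ is
elementary abelian, and $\lambda$ extends to a homomorphism $P_Y\to\F_p$.
Since it vanishes on $D=q^{-1}(S)$, this extension defines a homomorphism
\[
u:N_Y\to\F_p,\qquad u(S)=0,\qquad u(q(z))\neq0.
\]
We regard $u$ as a class in $H^1_{N_Y}(Y)=H^1_N(N\cdot Y)$. The closed
submanifold $N\cdot Y$ of $X_0$ has equivariantly trivial normal bundle of
rank $r$. Let $v\in H^{r+1}_N(X_0)$ be the Gysin image of $u$, extended by
zero to the other components of $M_1(L)$.

\smallskip
\noindent\emph{The map $\gamma$.}
Since $c_k\neq1$, we have $D=D_0\times\langle c\rangle$ with
$D_0=\{a\in D:a_k=1\}$. The map $q$ identifies $D_0$ with $S\cap q(A)$.
Consider the lattice
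\[
\Lambda=\{\ell\in\mathfrak s:\exp\ell\in q(A)\}.
\]
For each element $\ell$ of a basis of $\Lambda$, write $\exp\ell=q(a)$ with
$a\in D_0$ and put $\varphi(\ell)=x^a$. The $x^a$ commute, so this defines a
homomorphism $\varphi:\Lambda\to P$. Its last coordinate is trivial.

Let $\Lambda\times\Z$ act on $\mathfrak s$, with $\Lambda$ acting by
translations and $\Z$ acting trivially. By \eqref{translation}, the map
\[
\mathfrak s\to X_0,\qquad w\mapsto(1,\exp w)
\]
is equivariant for the homomorphism $\Lambda\times\Z\to N$ which sends
$(\ell,j)$ to $q(\varphi(\ell)z^j)$. On Borel constructions we obtain
\[
\gamma:T\times S^1\longrightarrow M_1(L),\qquad T=\mathfrak s/\Lambda.
\]
The map $\mathfrak s\to X_0$ is transverse to $N\cdot Y$, and the inverse
image of $N\cdot Y$ is exactly $\Lambda$. So $\gamma^*v$ is the Gysin image of
the restriction of $u$ to $\{0\}\times S^1$, and
\[
\langle\gamma^*v,[T\times S^1]\rangle=\pm u(q(z))\neq0.
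\]

\smallskip
\noindent\emph{The factorization.}
The map $k_L\gamma$ classifies an $L$-bundle over $T\times S^1\times\Sigma_1$.
This bundle is the mapping torus of the central automorphism $q(z)$ of a
bundle $\mathcal P$ over $T\times\Sigma_1$. The bundle $\mathcal P$ is the
quotient of the trivial bundle over $\mathfrak s\times\widetilde\Sigma_1$ by
$\Lambda\times\pi_1$, where over $w\in\mathfrak s$ the elements $\ell$, $a_1$
and $b_1$ act through
\[
q(\varphi(\ell)),\qquad q(x),\qquad q(y)\exp w.
\]
By conjugation, these three elements act on the last factor $SU(p)$ as $1$,
$x_k$ and $y_k$ do. So every section of the bundle of groups
$\widetilde\Sigma_1\times_{\pi_1}SU(p)$ over $\Sigma_1$ defines an
automorphism of $\mathcal P$. The constant section $c_k$ defines $q(z)$.

Since $SU(p)$ is $2$-connected and $\Sigma_1$ has dimension two, any two
sections are homotopic. Hence $q(z)$ is homotopic to the identity through
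automorphisms of $\mathcal P$. Its mapping torus is therefore isomorphic to
the pullback of $\mathcal P$, and $k_L\gamma$ factors up to homotopy through
$T$.

(2) Let $x=\diag(1,1,-1,-1)$ and $y=\diag(1,-1,1,-1)$. The centralizer of this
pair in $O(4)$ is the diagonal group $(\Z/2)^4$. A nearby commuting pair has
one joint eigenvalue near each of the four points $(\pm1,\pm1)$. The set of
joint eigenvalues is stable under complex conjugation, so they are these four
points. Thus the orbit of $(x,y)$ is open and closed, and $B(\Z/2)^4$ is a
component of $M_1(O(4))$. The loop given by the matrix $-1$ is non-zero in its
first homology.

This matrix lies in a normal subgroup $SU(2)$ of $SO(4)$, and $x,y\in SO(4)$.
The last step of (1), with $T$ a point, shows that the loop is null-homotopic
in $B_1(O(4))$. So $\kappa_{O(4)}$ is not surjective in degree one.
\end{proof}

\section{The simple groups}

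We fix $g\geq2$, and call a compact Lie group \emph{deficient} if it does not
have $(S_g)$. We write $G\red H$ if $H$ is a retract of the centralizer of a
non-trivial elementary abelian $p$-subgroup of $G$. By
Theorem~\ref{reduction}, if $G\red H$ and $H$ is deficient, then $\kappa_G$
fails to be surjective in infinitely many degrees. In particular $G$ is
deficient. So the following theorem completes the proof of
Theorem~\ref{main}.

\begin{thm}\label{list}
Let $G$ be simple. Suppose that $p$ is bad for $G$ or divides the order of
$Z(G)$. Then $G\red H$ for some deficient group $H$.
\end{thm}

We first recall some centralizers. In a simply connected compact group, the
centralizer of an element is connected and can be read from the extended
Dynkin diagram \cite{BdS,Borel} (see also \cite{Griess}). For each simply
connected group below, there is an element of order $p$ with the stated
centralizer.
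\[
\begin{array}{c|l|l}
p&\text{group}&\text{centralizer}\\ \hline
2&\Spin(7)&SU(2)^3/\mu_2\\
2&\Spin(8)&SU(2)^4/\mu_2\\
2&\Spin(9)&\Spin(8)\\
2&\Spin(10)&\Spin(8)\cdot U(1)\\
2&G_2&SU(2)^2/\mu_2\\
2&F_4&\Spin(9)\\
2&E_6&\Spin(10)\cdot U(1)\\
2&E_7&\Spin(12)\cdot SU(2)
\end{array}
\qquad
\begin{array}{c|l|l}
p&\text{group}&\text{centralizer}\\ \hline
2&E_8&\HSpin(16)\\
3&G_2&SU(3)\\
3&F_4&SU(3)^2/\mu_3\\
3&E_6&SU(3)^3/\mu_3\\
3&E_7&E_6\cdot U(1)\\
3&E_8&E_6\cdot SU(3)\\
5&E_8&SU(5)^2/\mu_5\\
&&
\end{array}
\]
A dot denotes a central product in which both factors embed. In each quotient
$SU(p)^k/\mu_p$, the subgroup $\mu_p$ projects non-trivially to every factor.
For $4\mid n$ we write $\HSpin(n)=\Spin(n)/\langle\omega\rangle$, where
$\omega=e_1\cdots e_n$ in the Clifford algebra. With a suitable orientation,
the entry for $E_7$ at $2$ is
$(\Spin(12)\times SU(2))/\langle(\omega,-1)\rangle$.

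We also need two facts on adjoint groups. The adjoint group of type $E_6$ has
a subgroup $E\cong(\Z/3)^2$ with centralizer $E\times G_2$ (\cite{Griess},
\cite[\S 8]{AGMV}). The adjoint group of type $E_7$ has a subgroup
$E\cong(\Z/2)^2$ with centralizer $E\times F_4$ \cite{Griess,HY}.

\begin{lem}\label{levi}
Let $M$ be a compact connected Lie group whose commutator subgroup $M'$ is one
of the following simply connected groups: $G_2$ or $\Spin(n)$ with
$7\leq n\leq10$ if $p=2$; $F_4$ or $E_6$ if $p=3$; $E_8$ if $p=5$. Then
$M\red H$ for some deficient $H$.
\end{lem}

\begin{proof}
Let $s\in M'$ be the element given by the table. Then
$L=C_M(s)=C_{M'}(s)Z(M)^0$. Suppose first that $M'$ is neither $\Spin(9)$ nor
$\Spin(10)$. The commutator subgroup of $L$ is $SU(p)^k/\mu_p$, and
$Z(L)^0=Z(M)^0$. The element $s$ lies in $Z(L)$ and is not central in $M$, so
$Z(L)$ is disconnected. By Theorem~\ref{twisted}, $L$ is deficient. In the two
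remaining cases $L$ has commutator subgroup $\Spin(8)$, so it is deficient by
what we have just proved.
\end{proof}

The next lemma uses the relation between spin groups and binary codes
\cite{Wood}.

\begin{lem}\label{spin}
Let $p=2$. Then $\Spin(n)\red\Spin(n-8)$ for $n\geq11$, and
$\HSpin(n)\red\Spin(n-8)$ for $n\geq12$ divisible by $4$. Moreover
$\Spin(12)\cdot SU(2)\red SU(2)$.
\end{lem}

\begin{proof}
Let $\mathcal H$ be the extended Hamming code, viewed as a set of subsets of
$\{1,\dots,8\}$. It is self-dual, its weights are divisible by $4$, and it is
spanned by its words of weight $4$. Its eight coordinate functions are
distinct and non-zero. So $E=\{\pm e_I:I\in\mathcal H\}$ is an elementary
abelian subgroup of $\Spin(n)$.

An element centralizing $E$ maps into $O(1)^8\times O(n-8)$. It therefore has
the form $e_Jh$, with $J\subset\{1,\dots,8\}$ and
$h\in\operatorname{Pin}(n-8)$. It commutes with $e_I$ exactly when $|I\cap J|$
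is even. Hence $J\in\mathcal H$, and then $h$ is even. Thus
\[
C_{\Spin(n)}(E)=E\cdot\Spin(n-8)\cong(\Z/2)^4\times\Spin(n-8).
\]
This proves the first assertion. If $4\mid n$, then since $e_1\cdots e_8\in E$
we may also write
\begin{equation}\label{omega}
C_{\Spin(n)}(E)=(\Z/2)^3\times\langle\omega\rangle\times\Spin(n-8).
\end{equation}

For $|I|=4$, the images of $e_I$ and $\omega e_I$ in $SO(n)$ have the distinct
traces $n-8$ and $8-n$, so these elements are not conjugate. Hence an element
which centralizes $E$ modulo $\omega$ centralizes $E$. By \eqref{omega}, the
image of $E$ in $\HSpin(n)$ has centralizer $(\Z/2)^3\times\Spin(n-8)$.
Finally, \eqref{omega} shows that the centralizer of $E$ in
$(\Spin(12)\times SU(2))/\langle(\omega,-1)\rangle$ is
$(\Z/2)^3\times\Spin(4)\times SU(2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{list}]
\emph{Type $A$.} Let $G=SU(n)/\mu_d$ with $p\mid n/d$. If $p\nmid d$, a
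central subgroup of order $p$ gives $G\red G$, and Theorem~\ref{untwisted}
applies.

Suppose that $p\mid d$, and put $m=n/p$, so that $d\mid m$. If $m=2$, then
$p=2$ and $G=SO(6)$, which is treated below. Let $m\geq3$. Let $E$ be the
image in $G$ of the group $\mu_p^m$ of block scalar matrices with $m$ blocks
of size $p$. The group $\mu_p^m$ is generated by matrices having two
eigenvalues, of the unequal multiplicities $p$ and $n-p$. Such a matrix is
conjugate to no other scalar multiple of itself. Hence
\[
L=C_G(E)=S(U(p)^m)/\mu_d.
\]
Its commutator subgroup is the quotient of $SU(p)^m$ by the diagonal $\mu_p$.
Its centre is $\{(t_1,\dots,t_m):\prod t_i^p=1\}/\mu_d$. Since $d\mid m$, the
product $\prod t_i$ defines a surjection $Z(L)\to\mu_p$. So $L$ is deficient
by Theorem~\ref{twisted}.

\smallskip
\noindent\emph{Type $C$, $p=2$.} The diagonal subgroup $\{\pm1\}^n$ of $Sp(n)$
has centralizer $SU(2)^n$, so $Sp(n)\red SU(2)$. For $n\geq3$, the same
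argument on multiplicities shows that its image in $PSp(n)$ has centralizer
the quotient of $SU(2)^n$ by the diagonal $\mu_2$. This is deficient by
Theorem~\ref{twisted}. The remaining group is $PSp(2)=SO(5)$.

\smallskip
\noindent\emph{Types $B$ and $D$, $p=2$.} For $n\geq5$, the group
$S(O(4)\times O(n-4))$ is the centralizer of an involution in $SO(n)$, and it
retracts onto $O(4)$. So $SO(n)\red O(4)$.

Let $n\geq8$ be even, and let $E\subset SO(n)$ consist of the diagonal
matrices whose first four entries are equal. It has one joint eigenspace of
dimension $4$, and $n-4$ of dimension $1$. An element which centralizes $E$
modulo $\pm1$ permutes these eigenspaces, multiplying their characters by a
fixed character of $E$. It preserves the one of dimension $4$, so that
character is trivial. The image of $E$ in $PSO(n)$ therefore has centralizer
\[
S(O(4)\times O(1)^{n-4})/\{\pm1\}\cong S(O(4)\times O(1)^{n-5}),
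\]
and $PSO(n)\red O(4)$.

For $3\leq n\leq6$, the groups $\Spin(n)$ are $SU(2)$, $SU(2)^2$, $Sp(2)$ and
$SU(4)$, which are deficient. For $7\leq n\leq10$ we apply Lemma~\ref{levi}.
For $n\geq11$ we apply Lemma~\ref{spin} and induction. The same lemma then
covers $\HSpin(n)$ for $n\geq12$, and $\HSpin(8)\cong SO(8)$ by triality.

\smallskip
\noindent\emph{Simply connected exceptional groups.} Lemma~\ref{levi} applies
directly to $G_2$ at $2$, to $F_4$ and $E_6$ at $3$, and to $E_8$ at $5$. It
applies to the centralizer in the table for $F_4$ and $E_6$ at $2$, and for
$E_7$ at $3$. For $E_7$ and $E_8$ at $2$, the centralizer is deficient by
Lemma~\ref{spin}. For $G_2$ at $3$, it is deficient by
Theorem~\ref{untwisted}. For $E_8$ at $3$, let $T^2$ be the diagonal torus of
the factor $SU(3)$. The elements of order dividing $3$ in $T^2$ have
centralizer $E_6\cdot T^2$ in $E_6\cdot SU(3)$, and Lemma~\ref{levi} applies
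to this group.

\smallskip
\noindent\emph{Adjoint groups of types $E_6$ and $E_7$.} By the two facts
recalled above, $E_6^{ad}\red G_2$ at $3$ and $E_7^{ad}\red F_4$ at $2$. For
$E_6^{ad}$ at $2$ and $E_7^{ad}$ at $3$, the kernel of the universal cover has
order prime to $p$. So the image of the element in the table has as its
centralizer the image of the stated centralizer. Its commutator subgroup is
still $\Spin(10)$, respectively the simply connected $E_6$, because the centre
of that group is a $p$-group. Lemma~\ref{levi} applies again.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGMV}
K.~K.~S. Andersen, J.~Grodal, J.~M. M{\o}ller, and A.~Viruel, \emph{The
classification of $p$-compact groups for $p$ odd}, Ann. of Math. (2)
\textbf{167} (2008), 95--210.

\bibitem{AB}
M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann
surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983),
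523--615.

\bibitem{Borel}
A.~Borel, \emph{Sous-groupes commutatifs et torsion des groupes de Lie
compacts connexes}, T\^ohoku Math. J. (2) \textbf{13} (1961), 216--240.

\bibitem{BFM}
A.~Borel, R.~Friedman, and J.~W. Morgan, \emph{Almost commuting elements in
compact Lie groups}, Mem. Amer. Math. Soc. \textbf{157} (2002), no.~747.

\bibitem{BdS}
A.~Borel and J.~de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum
des groupes de Lie clos}, Comment. Math. Helv. \textbf{23} (1949), 200--221.

\bibitem{BH}
C.~Broto and H.-W. Henn, \emph{Some remarks on central elementary abelian
$p$-subgroups and cohomology of classifying spaces}, Quart. J. Math. Oxford
(2) \textbf{44} (1993), 155--163.

\bibitem{CM}
D.~Chataur and L.~Menichi, \emph{String topology of classifying spaces},
J. Reine Angew. Math. \textbf{669} (2012), 1--45.

\bibitem{CNS}
E.~Cliff, T.~Nevins, and S.~Shen, \emph{On the Kirwan map for moduli of Higgs
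bundles}, arXiv:1808.10311.

\bibitem{Das}
G.~D. Daskalopoulos, \emph{The topology of the space of stable bundles on a
compact Riemann surface}, J. Differential Geom. \textbf{36} (1992), 699--746.

\bibitem{DWWW}
G.~Daskalopoulos, J.~Weitsman, R.~Wentworth, and G.~Wilkin, \emph{Morse theory
and hyperk\"ahler Kirwan surjectivity for Higgs bundles}, arXiv:math/0701560.

\bibitem{Duflot}
J.~Duflot, \emph{Depth and equivariant cohomology}, Comment. Math. Helv.
\textbf{56} (1981), 627--637.

\bibitem{Goldman}
W.~M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces},
Adv. Math. \textbf{54} (1984), 200--225.

\bibitem{Griess}
R.~L. Griess, Jr., \emph{Elementary abelian $p$-subgroups of algebraic
groups}, Geom. Dedicata \textbf{39} (1991), 253--305.

\bibitem{HY}
J.-S. Huang and J.~Yu, \emph{Klein four-subgroups of Lie algebra
automorphisms}, Pacific J. Math. \textbf{262} (2013), 397--420.

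\bibitem{Lannes}
J.~Lannes, \emph{Sur les espaces fonctionnels dont la source est le
classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. Inst.
Hautes \'Etudes Sci. \textbf{75} (1992), 135--244.

\bibitem{LS}
C.-C.~M. Liu and F.~Schaffhauser, \emph{The Yang--Mills equations over Klein
surfaces}, arXiv:1109.5164.

\bibitem{PT}
D.~Pomerleano and C.~Teleman, \emph{Integral Kirwan surjectivity},
arXiv:2410.06197.

\bibitem{Quillen}
D.~Quillen, \emph{The spectrum of an equivariant cohomology ring. I}, Ann. of
Math. (2) \textbf{94} (1971), 549--572.

\bibitem{Rade}
J.~R{\aa}de, \emph{On the Yang--Mills heat equation in two and three
dimensions}, J. Reine Angew. Math. \textbf{431} (1992), 123--163.

\bibitem{Spanier}
E.~H. Spanier, \emph{Algebraic topology}, Springer-Verlag, New York, 1981.

\bibitem{Trautwein}
S.~Trautwein, \emph{A survey of the GIT picture for the Yang--Mills equation
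over Riemann surfaces}, Enseign. Math. \textbf{63} (2017), 63--153.

\bibitem{Wood}
J.~A. Wood, \emph{Spinor groups and algebraic coding theory}, J. Combin.
Theory Ser. A \textbf{51} (1989), 277--313.

\end{thebibliography}
\end{document}
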